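# Homoclinic tangencies of every corank and every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every closed manifold of dimension $d\ge4$ there is a $C^1$-open set of diffeomorphisms in which maps with infinitely many homoclinic tangencies of every corank $\le d/2$ and of every order are $C^r$-dense, for $r=1,\dots,\infty,\omega$. The bound on the corank is optimal. Previously this was known for coranks 1 and 2. We also characterize the open sets where this happens for a given corank, and we obtain locally generic universal dynamics of dimension $\lfloor d/2\rfloor$.

## 1. Introduction

Let $M$ be a closed manifold of dimension $d$, with a real-analytic structure, and let $r\in\{1,2,\dots,\infty,\omega\}$. As in [M], $C^\omega$-closeness means uniform closeness on a small complex neighbourhood of $M$.

A *saddle* is a hyperbolic periodic orbit with unstable dimension $u\ge1$ and stable dimension $s=d-u\ge1$. Its multipliers are ordered so that $|\mu_1|\ge\dots\ge|\mu_d|$. Its continuations are denoted by the same letter.

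A *connection* from a saddle $Q$ (the source) to a saddle $Q'$ (the target) with the same $u$ is a non-periodic orbit in $W^u(Q)\cap W^s(Q')$. Its *corank* is $j=\dim(T_pW^u\cap T_pW^s)$, where $p$ is any of its points. Thus $j\le\min(u,s)\le d/2$. It is a *tangency* if $j\ge1$. A tangency has *order at least $n$* if $W^u$ contains a $j$-disc through $p$ whose points $z$ lie within $O(|z-p|^{n+1})$ of the local piece of $W^s$. This agrees with [M, §2.1]; quadratic tangencies have order 1.

### Previous results

- Gonchenko, Turaev and Shilnikov [GTS] proved that maps with infinitely many homoclinic tangencies of all orders are dense in the Newhouse domain of surface diffeomorphisms.
- Barrientos and Raibekas [BR] and Asaoka [A2] constructed basic sets with $C^2$-robust tangencies of large corank, up to $\lfloor d/2\rfloor$. These results do not give high orders.
- Mints [M] proved that for $d\ge4$ and $r\ge2$ there are open sets where maps with infinitely many corank-2 tangencies of all orders are dense. He assumes a robust corank-2 tangency and a homoclinically related *bi-focus*, a saddle whose leading stable and leading unstable multipliers are non-real.
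- Mints and Turaev [MT] proved, for $r=1,\dots,\infty,\omega$, that any homoclinic tangency can be perturbed into infinitely many corank-1 tangencies of all orders. For a bi-focus they obtain corank 2 as well.

To my knowledge, no such density result was known for any corank $c\ge3$.

### New results

Call a saddle of a $C^\infty$ diffeomorphism **$c$-rich** if, for all $1\le j\le c$ and $n\ge1$, it has infinitely many homoclinic orbits of corank exactly $j$ and order exactly $n$.

**Theorem 1.** *Let $2\le u\le d-2$ and $c=\min(u,d-u)$. There is a non-empty open set $\mathcal U\subset\mathrm{Diff}^1(M)$, with a saddle $P$ of unstable dimension $u$, such that for every $r=1,\dots,\infty,\omega$ the maps for which $P$ is $c$-rich are $C^r$-dense in $\mathcal U\cap\mathrm{Diff}^r(M)$.*

For $u=\lfloor d/2\rfloor$ this gives every corank that the dimension allows.

Say that $Q$ is *related* to $P$ if there are transverse connections from $P$ to $Q$ and from $Q$ to $P$. For $Q=P$ this means that $P$ has a transverse homoclinic orbit. For $2\le c\le\min(u,s)$ consider the following $C^1$-open condition on $P$.

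**$(R_c)$** For each $i$ with $0<|i-u|<c$ there is a saddle $Q_i$ related to $P$ whose multipliers $\mu_i,\mu_{i+1}$ are non-real, conjugate, and the only multipliers of their modulus.

**Theorem 2.** *Let $f\in\mathrm{Diff}^r(M)$ have a saddle $P$ that satisfies $(R_c)$ and has a homoclinic tangency of any corank. Then $f$ is $C^r$-approximated by maps for which $P$ is $c$-rich.*

On open sets the hypothesis is also necessary.

**Theorem 3.** *Let $\mathcal U\subset\mathrm{Diff}^r(M)$ be an open set on which a saddle $P$ persists, and let $2\le c\le\min(u,s)$. If one of the following properties holds on a dense subset of $\mathcal U$, then each of them does:*

*(a) $P$ has a homoclinic tangency of corank at least $c$;*

*(b) $P$ has a homoclinic tangency and satisfies $(R_c)$;*

*(c) $P$ is $c$-rich.*

By Lemma 1 below, (a) holds densely wherever $P$ lies in a basic set with a robust tangency of corank $c$. So Theorem 3 applies to all the open sets of [BR, A2], with no assumption on multipliers.

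Following [M], $f$ has *$C^r$-universal $c$-dimensional dynamics* if every $C^r$ map of the closed unit ball of $\mathbb R^c\times\mathbb R^{d-c}$ of the form $(X,Y)\mapsto(\Phi(X),0)$ is a $C^r$-limit of renormalized iterates $H^{-1}\circ f^k\circ H$. Here $H$ ranges over embeddings of larger balls into $M$. This property was known to be locally generic for $c\le2$ [GTS, M, MT].

**Corollary 4.** *Let $r\le\infty$, and let $\mathcal U$ satisfy the conditions of Theorem 3.*

1. *On a dense subset of $\mathcal U$, the set $W^u(P)\cap W^s(P)$ contains a $c$-dimensional disc.*
2. *If $u=c$ and $P$ satisfies $|\mu_1\mu_{u+1}|<1$ on $\mathcal U$, then a generic map in $\mathcal U$ has $C^r$-universal $c$-dimensional dynamics. Such non-empty sets $\mathcal U$ exist for every $2\le c\le d/2$.*

### Method

We glue an auxiliary corank-one tangency into the past of a given connection. This adds one term $\ell(x)^m w$ to the $m$-jet of its unstable manifold. The form $\ell$ and the vector $w$ are determined by a flag in the tangent space, and passages near the saddles $Q_i$ turn this flag. Such terms span the homogeneous polynomial maps, so the Taylor coefficients of a tangency can be removed one at a time.

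Gluing two tangencies to raise the order comes from [GTS, M]. Using non-real multipliers to mix neighbouring directions goes back to [BDP] in the $C^1$ topology; see [G] for related $C^r$ mechanisms. The open set in Theorem 1 uses the construction of [A1].

## 2. Preliminaries

### 2.1. The leading term of a tangency

Let $U,S$ be germs at $p$ of submanifolds of dimensions $u,s$, with a tangency of corank $j$. Put
$$K=T_pU\cap T_pS,\qquad N=T_pM/(T_pU+T_pS).$$
Both spaces have dimension $j$. Choose a submersion $\psi$ into $\mathbb R^u$ with $S=\psi^{-1}(0)$, and let $h=\psi|_U$. Then $K=\ker Dh(p)$, and $D\psi(p)$ identifies $N$ with the cokernel of $Dh(p)$. Split $\mathbb R^u=\operatorname{im}Dh(p)\oplus N$ and write $h=(h_1,h_2)$. The set $C=h_1^{-1}(0)$ is a $j$-disc tangent to $K$. Put $G=h_2|_C$.

Let $m\ge2$. If $h=O(|z-p|^m)$ on some $j$-disc $C'\subset U$ through $p$, then $C'$ is $O(|z-p|^m)$-close to $C$. Since $Dh_2(p)=0$, the restrictions of $h_2$ to $C$ and $C'$ then agree up to $O(|z-p|^{m+1})$. This gives three facts.

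- The order is at least $m-1$ if and only if $G=O(|z-p|^m)$. In that case the degree-$m$ part of $G$ is a homogeneous map $G_m:K\to N$ that depends only on the $m$-jets of $U$ and $S$.
- The order is then at least $m$ if and only if $G_m=0$.
- Adding to $h$ a homogeneous term of degree $m$, and any higher terms, adds to $G_m$ the restriction of that term to $K$, projected to $N$.

Powers of linear forms span the homogeneous polynomials. Hence $G_m=\sum_{i=1}^R\ell_i^m\nu_i$ for some $\ell_i\in K^*$ and $\nu_i\in N$. The least possible $R$ is the *rank* of $G_m$.

### 2.2. Perturbations

We use one class of perturbations for all $r$. Embed $M$ analytically in some $\mathbb R^{d'}$, and let $\rho$ be the analytic retraction of a tubular neighbourhood onto $M$. Fix $f_0\in\mathrm{Diff}^\infty(M)$. Let $\mathcal V$ be the Fréchet space of entire maps $\mathbb C^{d'}\to\mathbb C^{d'}$ that are real on $\mathbb R^{d'}$. For $v\in\mathcal V$ near $0$ put
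$$f_v=\rho\circ(f_0+v|_M).$$
This diffeomorphism depends continuously on $v$ in the $C^\infty$ topology. If $f_0$ is analytic, it also does so uniformly on a fixed complex neighbourhood of $M$.

A *perturbation* of $f=f_v$ means a map $f_{v'}$ with $v'$ as close to $v$ as we please. Recall that polynomials are dense in $C^l(M,\mathbb R^{d'})$. By Hermite interpolation, a map vanishing near a finite set is $C^l$-approximated by polynomials with zero $l$-jet on that set.

Call a saddle *regular* if:

- its multipliers are simple, and two of them have equal modulus only if they are conjugate;
- the logarithms of the distinct moduli are linearly independent over $\mathbb Q$;
- $\pi$ and the arguments in $(0,\pi)$ of the non-real multipliers are linearly independent over $\mathbb Q$.

These conditions hold for a dense set of matrices, and they exclude resonances.

**Lemma 1.** *Let $f\in\mathrm{Diff}^r(M)$ have a basic set $\Lambda$ containing a saddle $P$; we allow $\Lambda=P$. Suppose that $W^u(z)$ and $W^s(z')$ have a tangency of corank $j$, where $z,z'\in\Lambda$. Let finitely many saddles be given. Then $f$ is $C^r$-approximated by $C^\infty$ maps for which these saddles are regular and $P$ has a homoclinic tangency of corank $j$. If $f=f_v$, these maps can be taken to be perturbations of $f$.*

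*Proof.* The tangency point $p$ is not in $\Lambda$, and its orbit accumulates only on $\Lambda$. So a small ball around $p$ misses $\Lambda$, the given saddles and the rest of that orbit. Composing $f$ on the left with a diffeomorphism supported in this ball moves the piece of $W^u(z)$ at $p$ and leaves the piece of $W^s(z')$ fixed. For finite $r$ we use this to restore the tangency after smoothing $f$. So assume $f=f_v$.

For $g$ near $f$ and $\zeta,\zeta'\in\Lambda$ near $z,z'$, let $\phi$ parametrize the continuation of the piece of $W^u(\zeta)$ near $p$. Let $\psi$ be a submersion defining the continuation of the piece of $W^s(\zeta')$. Let $\Psi_{\zeta,\zeta'}(g)$ consist of the 1-jet of $\psi\circ\phi$ at $0$ and the derivatives of the period maps at the given saddles. By the stable manifold theorem with parameters, we can make $\Psi$ continuous in $(\zeta,\zeta',g)$ and $C^1$ in $g\in\mathrm{Diff}^l(M)$, for $l$ large.

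The derivative of $\Psi_{z,z'}$ at $f$ is onto. Indeed, modifications near $p$ vary the first component freely without changing the second, and modifications near the saddles vary the second freely. By density, there is a finite-dimensional space of polynomials $w$ on which $w\mapsto\Psi_{z,z'}(f_{v+w})$ is a local diffeomorphism at $0$.

Take $\zeta\in W^u(P)\cap\Lambda$ and $\zeta'\in W^s(P)\cap\Lambda$ close to $z$ and $z'$. By Brouwer's theorem, there is a small $w$ for which $\Psi_{\zeta,\zeta'}(f_{v+w})$ has the original first component and a regular second component. ∎

## 3. Prescribing the jets of transition maps

Let $Q$ be a regular saddle of $f=f_v$, with period map $f^{\rm per}$. In a suitable basis $e_1,\dots,e_d$, the derivative $D$ of $f^{\rm per}$ is block diagonal. Its blocks are real numbers or multiples of plane rotations, in order of decreasing modulus. Write
$$z=(x,y)\in E^u\oplus E^s=\mathbb R^u\oplus\mathbb R^s,\qquad D(x,y)=(Ax,By),$$
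$$\gamma=|\mu_u|=\|A^{-1}\|^{-1},\qquad \lambda=|\mu_{u+1}|=\|B\|.$$
Let $\mathbb B=\{|x|<1,\ |y|<1\}$. If $z$ and $D^kz$ lie in $\mathbb B$, so do all the intermediate iterates.

A *chart* for $Q$ is an embedding $\chi:\overline{\mathbb B}\to M$ with $\chi(0)\in Q$ and $f^{\rm per}\circ\chi=\chi\circ D$ on $\mathbb B\cap D^{-1}\mathbb B$. Sternberg's theorem [S] says that a $C^\infty$ map is $C^\infty$-linearizable at a non-resonant hyperbolic fixed point. So $C^\infty$ charts exist.

At each step we deal with finitely many regular saddles and finitely many connections between them. Before the step we choose new $C^\infty$ charts that linearize $f^{\rm per}$ on a neighbourhood of $2\overline{\mathbb B}$. We take them so small that each of these connections has a point outside
$$\mathcal N=\bigcup_Q\ \bigcup_{0\le i<{\rm per}(Q)}f^i\chi_Q(2\overline{\mathbb B}).$$

For a connection $\Gamma$ from $Q$ to $Q'$, choose $q^-\in E^u\cap\mathbb B$ and $q^+\in E^s\cap\mathbb B$ with $\chi_Q(q^-)\in\Gamma$ and $\chi_{Q'}(q^+)=f^{k_0}\chi_Q(q^-)$. The *transition* is $T=\chi_{Q'}^{-1}f^{k_0}\chi_Q$, defined near $q^-$. The *centred transition* is
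$$a(z)=T(q^-+z)-q^+.$$
In coordinates centred at $q^-$, the two invariant manifolds are $E^u$ and $a^{-1}(E^s)$.

We need the following quantitative form of Sternberg's argument, because our perturbations cannot be localized.

**Lemma 2.** *Given $D$ and $l\ge1$, there are $l'>l$ and $C,\eta>0$ with the following property. Let $R$ be a smooth map supported in $2\mathbb B$, with zero $l'$-jet at $0$ and $\|R\|_{C^{l'}}\le\eta$. Then there is a $C^l$ embedding $H$ of $\overline{\mathbb B}$, depending continuously on $R$, such that*
$$H(0)=0,\qquad (D+R)\circ H=H\circ D\ \text{ on }\mathbb B\cap D^{-1}\mathbb B,\qquad \|H-\mathrm{id}\|_{C^l}\le C\|R\|_{C^{l'}}.$$

*Proof.* For $t\in[0,1]$ put $F_t=D+tR$ and $Y_t=R\circ F_t^{-1}$. Choose a smooth function $\beta$ on $\mathbb R^d\setminus0$, homogeneous of degree $0$, with $\beta$ supported in $\mathcal C^u=\{|y|\le2|x|\}$ and $1-\beta$ supported in $\mathcal C^s=\{|x|\le2|y|\}$. Define the vector field
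$$Z_t=\sum_{k\ge0}(F_t^k)_*(\beta Y_t)-\sum_{k\ge1}(F_t^{-k})_*\big((1-\beta)Y_t\big).$$

For small $\eta$, the map $F_t$ preserves $\mathcal C^u$ and expands $|x|$ there. Hence $F_t^{-k}z\in\mathcal C^u$ implies $|F_t^{-k}z|\le3\theta^k|z|$, where $\theta<1$ depends only on $D$. The symmetric statement holds for $\mathcal C^s$.

The derivatives of order at most $l$ of $\beta Y_t$ and $(1-\beta)Y_t$ are $O(\|R\|_{C^{l'}}|z|^{l'-l})$. The derivatives of orders $1,\dots,l+1$ of $F_t^{\pm k}$ are at most $L^k$, where $L$ depends only on $D$ and $l$. So on any bounded set the $k$-th terms have $C^l$ norm
$$O\big(\|R\|_{C^{l'}}(L^{l+1}\theta^{l'-l})^k\big).$$
Choose $l'$ with $L^{l+1}\theta^{l'-l}<1$. Then the series converges, and $Z_t$ is $O(\|R\|_{C^{l'}})$ in $C^l$ and continuous in $(t,R)$.

By construction $Z_t-(F_t)_*Z_t=Y_t$, that is, $Z_t\circ F_t=DF_t\cdot Z_t+R$. Let $H_t$ be the flow of $Z_t$, with $H_0=\mathrm{id}$. Both $F_t(H_t(z))$ and $H_t(Dz)$ solve $\dot w=Z_t(w)$ with $w(0)=Dz$, so they are equal. Take $H=H_1$. ∎

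**Lemma 3 (realization).** *Let $\Gamma_i$ be finitely many distinct connections between regular saddles of $f=f_v$, with transitions $T_i$, and let $n\ge1$. There are closed balls $\Omega_i$ centred at $q_i^-$ with the following property.*

*Let $T_i'$ be smooth maps sufficiently close to $T_i$ in $C^{2n+1}(\Omega_i)$, and let $Z_i\subset\Omega_i$ consist of one or two points. Then there is a map $f_{v'}$ with the same saddles and the same matrices $D$, and there are $C^{n+1}$ charts for it, in which the $i$-th transition has the same $n$-jet as $T_i'$ at each point of $Z_i$.*

*As all $T_i'\to T_i$, we have $v'\to v$ and the charts converge in $C^{n+1}$ to the original ones, uniformly in the sets $Z_i$.*

*Proof.* For each $i$ choose a small ball around a point of $\Gamma_i\setminus\mathcal N$. Take these balls disjoint from each other, from $\mathcal N$ and from all other points of the connections. If $\Omega_i$ is small, the orbit segments defining $T_i|_{\Omega_i}$ pass through the $i$-th ball exactly once, near its centre, and miss the other balls.

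Let $\varepsilon=(\varepsilon_i)$ range over tuples of polynomial maps $\mathbb R^d\to\mathbb R^d$ of degree at most $2n+1$. Modifying $f$ inside the balls gives a smooth family of diffeomorphisms $\tilde g_\varepsilon$, for small $\varepsilon$, with $\tilde g_0=f$. It has the same charts as $f$, and its transitions on $\Omega_i$ are $T_i+\varepsilon_i$.

Since $\rho$ is a submersion, $\tilde g_\varepsilon=\rho\circ(f_0+v+w_\varepsilon)$ for a smooth family $w_\varepsilon$ supported in the balls, with $w_0=0$. Let $l'$ be given by Lemma 2 for $l=2n+2$ and all our saddles. Given $\delta>0$, approximate $\partial_\varepsilon w_\varepsilon|_{\varepsilon=0}$ within $\delta$ in $C^{l'}$ by polynomials with zero $l'$-jet on the saddles. This gives polynomials $\bar w_\varepsilon$, linear in $\varepsilon$, such that $g_\varepsilon=f_{v+\bar w_\varepsilon}$ satisfies
$$\|g_\varepsilon-\tilde g_\varepsilon\|_{C^{l'}}\le C(\delta+|\varepsilon|)|\varepsilon|.$$
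Here and below, $C$ does not depend on $\delta\le1$.

For each saddle, $\chi^{-1}g_\varepsilon^{\rm per}\chi-D$ has zero $l'$-jet at $0$ and obeys the same bound on $2\mathbb B$. Cut it off outside $\frac32\mathbb B$ and apply Lemma 2. We obtain charts $\chi\circ H_\varepsilon$ for $g_\varepsilon$. In these charts the transitions are $T_i+\varepsilon_i+E_i(\varepsilon)$, where $E_i$ is continuous and
$$\|E_i(\varepsilon)\|_{C^{2n+1}}\le C(\delta+|\varepsilon|)|\varepsilon|.$$

We now use Kergin interpolation [K, MM]. Given points $z_0,\dots,z_{2n+1}$ of a ball, the polynomial
$$\mathcal K\phi(z)=\sum_{k=0}^{2n+1}\int_{\Sigma_k}D^k\phi(t_0z_0+\dots+t_kz_k)(z-z_0,\dots,z-z_{k-1})\,dt_1\cdots dt_k$$
has the same $n$-jet as $\phi$ at every point listed at least $n+1$ times. Here $\Sigma_k$ is the standard simplex. Listing the points of $Z_i$ in this way gives operators $\mathcal K_i$, bounded on $C^{2n+1}(\Omega_i)$ independently of $Z_i$. It suffices to solve
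$$\varepsilon_i=\mathcal K_i\big(T_i'-T_i-E_i(\varepsilon)\big)\quad\text{for all }i.$$
Fix $\delta$ small. For small $\varepsilon$ the right side has norm at most $C\Delta+|\varepsilon|/2$, where $\Delta=\max_i\|T'_i-T_i\|_{C^{2n+1}}$. Brouwer's theorem gives a solution with $|\varepsilon|\le2C\Delta$. ∎

Taking $T_i'=T_i$ and $q_i^-\in Z_i$, we *keep* the connection $\Gamma_i$. It moves arbitrarily little, and the jet of its transition is unchanged to an order as high as we wish.

**Convention.** From here to the end of §5, every perturbation keeps any prescribed finite set of connections other than those it modifies. The properties of connections that we carry from step to step do not depend on the charts.

Let $J^n$ be the Lie group of invertible $n$-jets $(\mathbb R^d,0)\to(\mathbb R^d,0)$.

**Lemma 4 (gluing).** *Let $\Gamma'$, from $Q''$ to $Q$, and $\Gamma$, from $Q$ to $Q'$, be distinct connections. Let $b,a\in J^n$ be the jets of their centred transitions, and let $D$ be the matrix of $Q$. Suppose $b_k\to b$ and $a_k\to a$ along a sequence of integers $k\to\infty$. Then a perturbation modifying $\Gamma'$ and $\Gamma$ creates a connection from $Q''$ to $Q'$ with centred jet $a_kD^kb_k$, for some large $k$ in the sequence.*

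*Proof.* Let $q^+\in E^s$ be the end point of the transition of $\Gamma'$, and let $q^-\in E^u$ be the initial point of the transition of $\Gamma$. Put
$$z_k=q^++D^{-k}q^-.\tag{1}$$
Then $z_k\to q^+$ and $D^kz_k\to q^-$. By Lemma 3, we can make the first transition send its initial point to $z_k$ with centred jet $b_k$. We can also make the second send $D^kz_k$ to its former end point with centred jet $a_k$. Both prescriptions only add to the transitions polynomials that tend to zero. ∎

The new connection passes arbitrarily close to a point of $\Gamma$, so it differs from all the kept connections.

## 4. Operations on connections

### 4.1. Flags

For a regular saddle $Q$, let $I(Q)$ be the set of $i$ such that $\mu_i,\mu_{i+1}$ are non-real conjugates. Note that $u\notin I(Q)$. A full flag $F=(F_i)$ in $T_pM$, where $p\in W^u(Q)$ and $\dim F_i=i$, is *admissible* if
$$F_i=\{\xi:\ |Df^{-k\cdot{\rm per}}\xi|=O(|\mu_i|^{-k})\text{ as }k\to\infty\}\qquad\text{for all }i\notin I(Q).$$
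In particular $F_u=T_pW^u(Q)$. Let $V$ be the standard flag, $V_i=\operatorname{span}(e_1,\dots,e_i)$. At a point of $E^u$ in any chart, admissibility means that $F_i=V_i$ for $i\notin I(Q)$.

A *framed connection* is a connection with an admissible flag at one of its points, and hence, by iteration, at all of them. Its *$n$-type* is the triple formed by the $n$-jet of $W^u$, the $n$-jet of $W^s$ and the flag, up to local diffeomorphism. In the source chart it is $(E^u,a^{-1}E^s,F)$.

Consider pairs $(U,F)$, where $U$ is the $n$-jet of a $u$-dimensional submanifold through $0\in\mathbb R^d$ and $F$ is a flag with $F_u=T_0U$. The group $J^n$ acts transitively on these pairs. In the setting of Lemma 4, call $(U,F)$ a *limit of $b$* if
$$D^kb_k(E^u,V)\to(U,F)$$
for some $b_k\to b$, along a sequence of integers $k\to\infty$. Limits $U$ without a flag are defined in the same way.

By a diagonal argument, the set of pairs consisting of a jet $b$ and one of its limits is closed. So, to prove that something is a limit of $b$, it suffices to prove it for suitable jets arbitrarily close to $b$.

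**Lemma 5.** *In the setting of Lemma 4, let $(U,F)$ be a limit of $b$. Then a perturbation creates a framed connection from $Q''$ to $Q'$ of $n$-type $(U,a^{-1}E^s,F)$. The same holds without flags.*

*Proof.* A transitive Lie group action has local sections. So there are $h_k\to\mathrm{id}$ in $J^n$ with $h_kD^kb_k(E^u,V)=(U,F)$. Apply Lemma 4 with $a_k=ah_k$, and frame the new connection by $V$ in the chart of $Q''$. ∎

### 4.2. Turning the flag

**Lemma 6.** *If $b(E^u)$ is transverse to $E^s$ and $F$ is admissible in the chart of $Q$, then $(E^u,F)$ is a limit of $b$.*

*Proof.* The jet $b(E^u)$ is a graph $y=\sigma(x)$. Its image under $D^k$ is the graph $y=B^k\sigma(A^{-k}x)$, which tends to $E^u$.

We may assume that all leading principal minors of $Db(0)$ are non-zero. Then $Db(0)V=L_1L_0V$, where $L_0$ is block diagonal and $L_1$ is block lower triangular with identity diagonal blocks; the blocks are those of $D$. We have $D^kL_1D^{-k}\to\mathrm{id}$.

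The flag $D^kL_0V$ is admissible. An admissible flag amounts to a line in each two-dimensional block, and $D$ rotates these lines by rationally independent angles. By Kronecker's theorem, $D^kL_0V\to F$ along a sequence. ∎

For the rest of §4 and in §5, $P$ satisfies $(R_c)$, and $P$ and all the $Q_i$ are regular. By the inclination lemma, any two of these saddles, equal or not, are joined by infinitely many transverse connections. Put
$$O=Q_{u-1}.$$
In the chart of $O$, the matrix $A$ acts on the plane $\Pi=\operatorname{span}(e_{u-1},e_u)$ as $\gamma$ times an irrational rotation.

**Lemma 7.** *Let $\Gamma$ be a framed connection between two of these saddles, of $n$-type $(U,S,F)$. By a perturbation one can do any of the following:*

1. *change its source to any of these saddles, retaining its target and its $n$-type;*
2. *change its target to any of these saddles, retaining its source and $(U,S)$;*
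3. *change its source to $O$ and its $n$-type to $(U,S,F')$, retaining its target. Here $F'$ is any flag with $F'_i=F_i$ for $i=u$ and for $|i-u|\ge c$.*

*Proof.* (1) Take an unused transverse connection from the desired source to the present one, and apply Lemmas 6 and 5.

(2) Let $b$ be the jet of $\Gamma$. Let $a$ be the jet of an unused transverse connection from the present target to the desired one. As in Lemma 6, $D^{-k}a^{-1}E^s\to E^s$. Choose $h_k\to\mathrm{id}$ with $h_kE^s=D^{-k}a^{-1}E^s$. Lemma 4 gives a connection with jet $aD^kh_kb$. The preimage of $E^s$ under this jet is $b^{-1}E^s$.

(3) Any two full flags in a vector space are joined by a finite chain of flags in which consecutive flags differ in one subspace. Apply this in $F_u/F_{u-c}$ and in $F_{u+c}/F_u$. It therefore suffices to change one subspace $F_i$ with $0<|i-u|<c$. Use (1) to make $Q_i$ the source. Since $i\in I(Q_i)$, the changed flag is also admissible, so we may take it as the new frame. After the last change, use (1) to make $O$ the source. ∎

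### 4.3. Adding one term

Let $b$ be the centred transition of a corank-one tangency with target $O$, and put $\Sigma=b(E^u)$. Then $T_0\Sigma\cap E^s=\mathbb Rw$ for some $w\ne0$, and $T_0\Sigma$ projects onto a hyperplane $\ker\ell\subset E^u$.

Choose $e\in E^u$ with $\ell(e)=1$, and a linear form $t$ on $E^s$ with $t(w)=1$. Write $x=\ell(x)e+\zeta$. Then $t=t(y)$ and $\zeta\in\ker\ell$ are coordinates on $\Sigma$, and
$$\Sigma=\{x=\phi(t,\zeta)e+\zeta,\ \ y=Y(t,\zeta)\},\qquad D\phi(0)=0,\quad \partial_tY(0)=w.\tag{2}$$
The function $G$ of §2.1 is $\phi(t,0)$. Composing $b$ on the left with an element of $GL(E^u)\times GL(E^s)$ preserves corank and order, and moves $\ell$ and $w$ freely.

**Lemma 8.** *Let $m\ge1$, and let $b\in J^m$ come from a corank-one tangency of order at least $m-1$ with target $O$. Let $F$ be admissible in the chart of $O$. Let $\bar w\in F_{u+1}\cap E^s$ be non-zero, and let $\bar\ell$ be a linear form on $E^u$ with kernel $F_{u-1}$. Then the $m$-jet of*
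$$\{y=\bar\ell(x)^m\,\bar w\}$$
*is a limit of $b$. For $m=1$, every $u$-plane between $F_{u-1}$ and $F_{u+1}$ is a limit of $b$.*

*Proof.* We may assume that $\ell|_\Pi\ne0$ and that $w$ has a non-zero component in the block of modulus $\lambda$. For $m\ge2$ we may also assume that $\phi(t,0)=\kappa t^m+O(t^{m+1})$ with $\kappa\ne0$.

By Kronecker's theorem, along a sequence of even integers $k$,
$$\lambda^{-k}B^kw\to w_\infty,\qquad \gamma^k\,\ell\circ A^{-k}\to\ell_\infty,$$
where $w_\infty$ and $\ell_\infty$ are non-zero multiples of $\bar w$ and $\bar\ell$. Since $A$ rotates $\Pi$, another sequence gives the limits $w_\infty$ and $-\ell_\infty$.

Let $b_\tau$ be $b$ followed by the map $(x,y)\mapsto(x+\tau\,t(y)e,\ y)$. This replaces $\phi$ by $\tau t+\phi$ in (2). For $\tau\ne0$, the jet $b_\tau(E^u)$ is a graph $y=\sigma_\tau(x)$, and $D^kb_\tau(E^u)$ is the graph of $B^k\sigma_\tau(A^{-k}x)$. We take
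$$\tau=\tau_0(\lambda\gamma^{-m})^{k/(m+1)}\ \text{ if }m\ge2,\qquad \tau=\tau_0(\lambda/\gamma)^k\ \text{ if }m=1,$$
with a constant $\tau_0\ne0$. Then $\tau\to0$, so $b_\tau\to b$.

*The case $m=1$.* Here $\sigma_\tau(x)=\tau^{-1}\ell(x)w+Lx$, with a linear map $L$ independent of $\tau$. The graphs converge to $y=\tau_0^{-1}\ell_\infty(x)w_\infty$. As $\tau_0$ varies, these give all $u$-planes between $F_{u-1}$ and $F_{u+1}$ except two. The set of limits is closed, so it contains those two as well.

*The case $m\ge2$.* All computations are modulo terms of degree greater than $m$. Substitute $x=\tau X$ and write $X=\Xi e+Z$ with $Z\in\ker\ell$. The equation $\ell(x)=\tau t+\phi(t,\zeta)$ becomes
$$\Xi=t+\frac{\phi(t,\tau Z)-\phi(t,0)}{\tau}+\frac\kappa\tau\,t^m.$$
The middle term has no constant or linear part, and its coefficients stay bounded as $\tau\to0$. Without the last term, the solution $t(\Xi,Z)$ would therefore have bounded coefficients. The last term has degree $m$, so it changes the $m$-jet of the solution by exactly $-\kappa\tau^{-1}\Xi^m$.

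Substituting in $y=Y(t,\tau Z)$ gives
$$\sigma_\tau(\tau X)=-\kappa\tau^{-1}\ell(X)^mw+p_\tau(X),$$
where $p_\tau$ is a polynomial of degree at most $m$ with bounded coefficients. Hence
$$B^k\sigma_\tau(A^{-k}x)=-\kappa\tau^{-m-1}\ell(A^{-k}x)^mB^kw+B^kp_\tau(\tau^{-1}A^{-k}x).$$
The coefficients of the last term are
$$O\big(\lambda^k+\lambda^k\gamma^{-km}|\tau|^{-m}\big)=O(\lambda^k+|\tau|),$$
which tends to zero. Along our two sequences the graphs therefore converge to
$$y=-\kappa\,\tau_0^{-m-1}\,(\pm\ell_\infty(x))^m\,w_\infty.$$
One of $m$ and $m+1$ is odd. So the choice of $\tau_0$ and of the sign gives every non-zero multiple of $\bar\ell(x)^m\bar w$. ∎

### 4.4. An unlimited supply of tangencies

A *seed* is a homoclinic tangency of $O$ of corank 1 and order 1 such that $\ell|_\Pi\ne0$ in (2). The last condition says that $T_0\Sigma+(\Pi\oplus E^s)=\mathbb R^d$. It does not depend on the chart, since $\Pi\oplus E^s$ consists of the vectors whose forward iterates are $O(\gamma^k)$. By Lemma 3, any homoclinic tangency of $O$ can be perturbed into a seed.

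**Lemma 9.** *If $O$ has a seed, then a perturbation keeps the seed and creates a new homoclinic tangency of $O$ of corank 1.*

*Proof.* Let $T_0$ be the transition of the seed, from $q_0^-$ to $q_0^+$. Then $T_0(E^u)=q_0^++\Sigma$, with $\Sigma$ as in (2) and $\partial_t^2\phi(0)\ne0$. Choose $e\in\Pi$ in (2), so that $|A^ke|=\gamma^k|e|$.

Take an unused transverse homoclinic orbit of $O$, with transition $T_1$ and initial point $(x^-,0)$. Near this point,
$$T_1^{-1}(E^s)=\{x=x^-+\sigma(y)\},\qquad\sigma(0)=0.$$
Since $A$ rotates $\Pi$ irrationally, we have $\gamma^k\ell(A^{-k}x^-)\to0$ along a sequence of $k$. We restrict to this sequence.

Put $\pi_k(x,y)=x-A^{-k}\sigma(B^ky)$. In the coordinates $(t,\zeta)$, the restriction of $\pi_k$ to $q_0^++\Sigma$ equals $\phi(t,\zeta)e+\zeta$ up to an error $O(\lambda^k\gamma^{-k})$ in $C^1$. Its rank is at least $u-1$, and its Jacobian determinant is $\partial_t\phi+O(\lambda^k\gamma^{-k})$. Put
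$$\zeta_k=A^{-k}x^--\ell(A^{-k}x^-)e=O(\gamma^{-k}).$$
By the intermediate value theorem, the determinant vanishes at some $(t_k,\zeta_k)$ with $t_k=O(\gamma^{-k})$.

Let $z_k$ be the corresponding point of $q_0^++\Sigma$, and put $x_k=A^k\pi_k(z_k)$. Since $\phi(t_k,\zeta_k)=O(\gamma^{-2k})$,
$$x_k-x^-=\big(\phi(t_k,\zeta_k)-\ell(A^{-k}x^-)\big)A^ke+O(\lambda^k)\longrightarrow0.$$
The level set of $\pi_k$ through $z_k$ is $D^{-k}S_k$, where $S_k=\{x=x_k+\sigma(y)\}$. It has a corank-one tangency with $q_0^++\Sigma$ at $z_k$. Moreover $D^kz_k\to(x^-,0)$. The maps $T_1'(x,y)=T_1(x-x_k+x^-,y)$ tend to $T_1$ and send $S_k$ into $E^s$.

Apply Lemma 3 with $T_0'=T_0$ at the two points $q_0^-$ and $T_0^{-1}(z_k)$, and with $T_1'$ at the point $D^kz_k$. The seed is kept, and the orbit of $z_k$ is the new tangency. ∎

## 5. Proof of Theorem 2

Related saddles lie in a common basic set. By Lemma 1 we may therefore assume that $f=f_v$, that $P$ and all the $Q_i$ are regular, and that $O$ has a homoclinic tangency. Turn this tangency into a seed, and keep the seed from now on. We prove the following for all $1\le j\le c$ and $n\ge1$.

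**Claim $(j,n)$.** *Every such map has a perturbation that keeps any given finite set of connections and has an additional homoclinic tangency of $O$, of corank $j$ and order at least $n$.*

Claim $(1,1)$ is Lemma 9.

**Raising the corank: Claim $(j,1)$ implies Claim $(j+1,1)$ for $j<c$.**

Create a tangency $\Gamma$ of corank $j$, and then a tangency $\Gamma'$ of corank 1. Frame $\Gamma$ by an admissible flag $F$. Let $S$ be the tangent space of $W^s$ at the framed point, and put $K=F_u\cap S$.

Since $\dim(F_{u+c}\cap S)\ge c>j$, there is a vector $\xi\in(F_{u+c}\cap S)\setminus F_u$. Since $\dim(F_{u-c}+K)\le u-c+j<u$, there is a hyperplane $H$ of $F_u$ containing $F_{u-c}+K$. By Lemma 7(3), keeping $\Gamma'$, we arrange that
$$F_{u-1}=H,\qquad F_{u+1}=F_u+\mathbb R\xi.$$
Apply Lemma 8 to $\Gamma'$ with $m=1$, and then Lemma 5. This gives a homoclinic orbit of $O$ whose pair of tangent spaces is isomorphic to $(H+\mathbb R\xi,\ S)$. Their intersection is $K\oplus\mathbb R\xi$, so the corank is $j+1$.

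**Raising the order: Claims $(j,m-1)$ and $(1,m-1)$ imply Claim $(j,m)$ for $m\ge2$.**

Create a tangency $\Gamma$ of corank $j$ and order at least $m-1$. Let $R$ be the rank of its leading term $G_m:K\to N$. If $R=0$ we are done. Otherwise write
$$G_m=\ell_1^m\nu_1+G',$$
where $G'$ has rank $R-1$. It suffices to replace $\Gamma$ by a tangency of corank $j$ and order at least $m-1$ whose leading term is $G'$, and then to repeat.

First we make the flag generic. Compose the centred transition of $\Gamma$ on the right with an element of $GL(E^u)\times GL(E^s)$ close to the identity, using Lemma 3. In the target chart, this leaves the jets of both invariant manifolds unchanged. It moves the image of $V$ to any nearby flag with the same $u$-th subspace. So we may assume that $\Gamma$ has an admissible flag $F$ such that
$$F_u=K\oplus F_{u-j},\qquad F_{u+j}\to N\ \text{ is onto}.$$

Extend $\ell_1$ to a form $\bar\ell$ on $F_u$ vanishing on $F_{u-j}$. Lift $\nu_1$ to a vector $\bar w\in F_{u+j}$. Since $j\le c$, Lemma 7(3) lets us retain the $m$-jets of the invariant manifolds while arranging that
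$$F_{u-1}=\ker\bar\ell,\qquad F_{u+1}=F_u+\mathbb R\bar w.$$
By Claim $(1,m-1)$, keeping $\Gamma$, we now create a corank-one tangency $\Gamma'$ of order at least $m-1$.

Work in the source chart of $\Gamma$. Replace $\bar w$ by its $E^s$-component, which has the same class in $N$. Lemmas 8 and 5 give a homoclinic orbit of $O$ for which the $m$-jet $S$ of the stable manifold is the same as for $\Gamma$, while the jet $E^u$ of the unstable manifold is replaced by
$$\{y=-\bar\ell(x)^m\bar w\}.$$
If $\psi$ defines $S$, the map $h(x)=\psi(x,0)$ of §2.1 is thus replaced by
$$h(x)-\bar\ell(x)^m\,D\psi(0)\bar w+O(|x|^{m+1}).$$
By §2.1, the new tangency has corank $j$, order at least $m-1$, and leading term $G_m-\ell_1^m\nu_1=G'$. This proves all the Claims.

**Passing to the limit.**

Given $(j,n)$, apply Claim $(j,n)$. Then use Lemma 3 to change the terms of degree $n+1$ so that $G_{n+1}\ne0$. By Lemma 7(1) and (2), applied to $(n+1)$-jets, move the source and the target to $P$. We obtain a new homoclinic tangency of $P$, of corank exactly $j$ and order exactly $n$, while keeping all those constructed earlier.

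Do this successively for a list in which every pair $(j,n)$ occurs infinitely often, obtaining maps $f_{v_1},f_{v_2},\dots$. Each tangency is represented by an interior intersection point of two compact discs in $W^u(P)$ and $W^s(P)$. These discs depend continuously on the map in the $C^\infty$ topology.

Choose the successive perturbations so small that the $v_i$ converge in $\mathcal V$ within a prescribed neighbourhood of $v$, and that each tangency point converges. Choose them also so small that the open conditions survive in the limit: the corank is at most $j$, $G_{n+1}\ne0$, and different tangencies lie on different orbits. The remaining conditions, that the corank is at least $j$ and the order at least $n$, then pass to the limit by continuity. So $P$ is $c$-rich for the limit map. ∎

## 6. Proof of Theorem 3

Density of (b) implies density of (c) by Theorem 2, and (c) implies (a). Suppose that (a) is dense. For each $i$ with $0<|i-u|<c$, the existence of $Q_i$ is an open condition. It therefore suffices to show that it is dense for each $i$.

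By Lemma 1, we may start from a map for which $P$ is regular and has a homoclinic tangency of corank at least $c$. Let $a^0$ be the derivative of its transition. If $i\in I(P)$, make this orbit transverse and take $Q_i=P$. Otherwise we use the following lemma.

**Lemma 10.** *Let $i\notin I(P)$. Arbitrarily close to $a^0$ there is a matrix $a$ with $aE^u\cap E^s=0$ and the following property. Along a sequence $k\to\infty$ there are matrices $a_k\to a$ such that the $i$-th and $(i+1)$-st eigenvalues of $a_kD^k$ are non-real, conjugate, and the only ones of their modulus.*

*Proof.* Assume $i<u$. The case $i>u$ follows by inverting all matrices and reversing the order of the coordinates.

Let $d_j=|\mu_j|$ and $|D|=\operatorname{diag}(d_1,\dots,d_d)$. Along a sequence we have $D^k|D|^{-k}\to\mathrm{id}$. Absorbing this factor in $a_k$, we may replace $D$ by $|D|$.

Let $\Delta_j$ be the $j$-th leading principal minor, with $\Delta_0=1$. For $j\notin I(P)$ put $\tilde\Delta_j=\Delta_j$. For $j\in I(P)$, let $\tilde\Delta_j$ be $\Delta_j$ plus the principal minor on the indices $\{1,\dots,j-1,j+1\}$. The sum of the principal $j\times j$ minors of $a|D|^k$ is
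$$s_j(a|D|^k)=(d_1\cdots d_j)^k\big(\tilde\Delta_j(a)+o(1)\big),\tag{3}$$
where $o(1)$ is a polynomial in the entries of $a$ whose coefficients tend to zero.

The upper left $u\times u$ block of $a^0$ has rank at most $u-c\le i-1$. The matrices of rank at most $i-1$ form a polynomial image of a vector space, on which $\Delta_{i-1}\tilde\Delta_{i-1}$ does not vanish identically. So we can perturb the block within this set to make $\Delta_{i-1}\tilde\Delta_{i-1}\ne0$. The Schur complement of its leading $(i-1)\times(i-1)$ part is then zero.

Now add, in the rows and columns $i,\dots,u$, the matrix
$$\begin{pmatrix}0&\alpha\\ \beta&0\end{pmatrix}\oplus\alpha\,\mathrm{id},$$
with $\alpha,\beta$ small and non-zero. The values of $\Delta_{i-1}$ and $\tilde\Delta_{i-1}$ do not change, and the resulting matrix $a$ satisfies
$$\Delta_i=0,\qquad \tilde\Delta_{i+1}=-\alpha\beta\,\Delta_{i-1},\qquad\Delta_u\ne0.$$
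The last inequality means that $aE^u\cap E^s=0$. Choose the sign of $\alpha\beta$ so that $\tilde\Delta_{i-1}\tilde\Delta_{i+1}>0$.

We have $\tilde\Delta_i=\Delta_i$ and $\partial\Delta_i/\partial a_{ii}=\Delta_{i-1}\ne0$. By (3), changing only the $(i,i)$ entry gives matrices $a_k\to a$ with $s_i(a_k|D|^k)=0$.

Put $\varrho=\sqrt{d_id_{i+1}}$. The numbers $d_1\cdots d_j\,\varrho^{-j}$ increase strictly up to $j=i$ and decrease strictly afterwards. They are equal for $j=i-1$ and $j=i+1$. Substitute $z=\varrho^k\zeta$ in the characteristic polynomial $\sum_j(-1)^js_jz^{d-j}$ of $a_k|D|^k$. By (3), after normalization it converges to
$$\zeta^{d-i-1}\big(\tilde\Delta_{i-1}(a)\,\zeta^2+\tilde\Delta_{i+1}(a)\big).$$
So $i-1$ roots tend to infinity, $d-i-1$ tend to zero, and the remaining two tend to a pair of non-zero imaginary numbers. ∎

Let $z_k$ be given by (1), with $q^\pm$ the two base points of our tangency. By Lemma 3 there are maps $g_k$ whose transition sends $D^kz_k$ to $z_k$ with derivative $a_k$. If $a$ is close to $a^0$ and $k$ is large, they lie in any prescribed neighbourhood of $f$. The point $z_k$ gives a periodic orbit of $g_k$ with return derivative $a_kD^k$.

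It remains to see that this orbit is related to $P$. The maps $g_k$ and their charts are $C^2$-close to the original ones, so a subsequence converges in $C^1$. The transition of the limit map sends $q^-$ to $q^+$ with derivative $a$. Thus the limit map has a transverse homoclinic orbit $\Gamma$, and our periodic orbits converge to the hyperbolic set $P\cup\Gamma$.

For large $k$ these orbits are therefore saddles of unstable dimension $u$, with local invariant manifolds of uniform size. They pass arbitrarily close to $P$, so they are related to $P$. Any of them serves as $Q_i$. ∎

## 7. Proof of Theorem 1

By Theorem 2, it suffices to find a $C^1$-open set in which $P$ satisfies $(R_c)$ and homoclinic tangencies of $P$ are $C^r$-dense for every $r$. We add the saddles $Q_i$ to a version of Asaoka's example [A1].

**The map.** Let $\varphi$ be an orientation-preserving embedding of a closed 2-disc $\mathbb D$ into its interior, with a Plykin attractor $\Lambda$ [P]. Passing to an iterate, we may assume that $\Lambda$ contains a fixed point $P$. On $X=\mathbb D\times[-1,1]^{u-1}\times[-1,1]^{s-1}$ put
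$$f(z,x',y')=(\varphi(z),\ \kappa x',\ \kappa^{-1}y'),$$
with $\kappa$ large. Then $\Lambda$, identified with $\Lambda\times\{0\}\times\{0\}$, is a basic set of unstable dimension $u$.

Take further boxes in $\mathbb R^d$, far from $X$ and from each other. On each of them let $f$ be an orientation-preserving affine map with a saddle of unstable dimension $u$ at the centre. Choose these saddles to have the multipliers required of the $Q_i$. Add one more, $P'$, with $|\mu_1\mu_{u+1}|<1$.

For each box $X_*$, including $X$, the local unstable manifold of its fixed point extends into $f(X_*)\setminus X_*$, and the local stable manifold extends into $X_*\setminus f(X_*)$. For $X$ this uses $u,s\ge2$. We create a connection by mapping a small ball around a point of the first kind onto a neighbourhood of a point of the second kind, preserving orientation.

In this way we create transverse connections in both directions between $P$ and each of the other saddles. We also create one connection from $P$ to $P$. For this one, we require the image disc in $W^u(P)$ to meet the $(s+1)$-dimensional manifold
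$$\mathcal S=X\cap\{x'=0\}$$
transversally, along an arc that has a quadratic tangency with the local hypersurface $W^s(P)\subset\mathcal S$.

The domains of all these pieces of $f$ can be taken disjoint, and so can their images. By the disc theorem, $f$ extends to a compactly supported diffeomorphism of $\mathbb R^d$. Place it in a coordinate ball of $M$ and extend it by the identity. Both $P$ and $P'$ satisfy $(R_c)$ on a $C^1$-neighbourhood of $f$.

**The robust tangency.** Let $g$ be $C^1$-close to $f$. The manifold $\mathcal S$ is mapped into its interior and is normally expanded. It therefore persists as a $C^1$-close forward invariant manifold $\mathcal S_g$ [HPS]. The continuation $\Lambda_g$ is a hyperbolic attractor of $g|_{\mathcal S_g}$. Its stable manifolds form a codimension-one continuous foliation of its basin in $\mathcal S_g$. The leaves are $C^1$, and the foliation depends continuously on $g$.

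Near the tangency point, label the leaves by their intersections with a transversal. This gives a continuous function on the continuation of the arc in $W^u(P)\cap\mathcal S_g$. For $f$ the function has a strict interior extremum, so for $g$ it still has an interior extremum. At that point the arc lies on one side of a leaf, and hence is tangent to it.

Thus $\Lambda_g$ has a tangency for every $g$ in a $C^1$-neighbourhood $\mathcal U$ of $f$. By Lemma 1, homoclinic tangencies of $P$ are $C^r$-dense in $\mathcal U\cap\mathrm{Diff}^r(M)$ for every $r$. Theorem 2 completes the proof. ∎

Applying Lemma 1 to a basic set containing $P$ and $P'$ shows that homoclinic tangencies of $P'$ are dense as well. So Theorem 1 also holds with $P'$ in place of $P$.

## 8. Proof of Corollary 4

**Discs.** Take a tangency of corank $c$ and order $n$. Choose coordinates $(x,y)$ centred at the tangency point in which the local piece of $W^s$ is $\{x=0\}$. We can choose them so that $W^u$ contains a $c$-disc $\{x=\sigma(\xi),\ y=(\xi,0)\}$ with $\sigma(\xi)=O(|\xi|^{n+1})$. Here $\xi$ denotes the first $c$ coordinates of $y$.

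Let $\beta$ be a bump function equal to $1$ near $0$. The diffeomorphism
$$(x,y)\mapsto\big(x-\beta(x/\epsilon,y/\epsilon)\,\sigma(\xi),\ y\big)$$
is $O(\epsilon)$-close to the identity in $C^n$. Composing the map with it puts a smaller $c$-disc into $W^u(P)\cap W^s(P)$. Since $n$ is arbitrary, this proves part 1.

**Universal dynamics.** We adapt the rescaling of [GTS, M]. Fix a polynomial map $\Phi:\mathbb R^u\to\mathbb R^u$, a finite $l\le r$ and $\delta>0$. The maps having a renormalized iterate within $\delta$ of $(\Phi(X),0)$ in $C^l$ form an open set. Countably many triples $(\Phi,l,\delta)$ suffice for universality, so we only need to show that this set is dense in $\mathcal U$.

Start from any map in $\mathcal U$. Choose, in this order, $\theta\in(0,1)$, an integer $n\ge\max(l,\deg\Phi)$, and a number $\kappa$, such that
$$\gamma\,\theta^{\deg\Phi}>1,\qquad |\mu_1|\,\theta^n<1,\qquad \lambda<\kappa<|\mu_1|^{-1}.$$
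These inequalities persist for nearby maps. By Theorem 3 and §5, after a small change of the map, $P$ is regular and has a homoclinic tangency of corank $u$ and order $n$. Its centred transition $a=(a^x,a^y)$ then satisfies $a^x(x,0)=O(|x|^{n+1})$.

With $z_k$ as in (1), put
$$T_k'\big(D^kz_k+(x,y)\big)=z_k+a(x,y)+\big(\theta^kA^{-k}\Phi(\theta^{-k}x),\ 0\big).$$
The first inequality gives $T_k'\to T$. By Lemma 3, there are perturbations whose transitions have the same $n$-jet as $T_k'$ at $D^kz_k$. These transitions are given by the same formula, with $a$ replaced by maps $W_k$ that are bounded in $C^{n+1}$ and have the same $n$-jet at $0$ as $a$.

Follow the transition by $D^k$, and use the coordinates $(x,y)=\theta^k(X,\kappa^kY)$ centred at $D^kz_k$. The return map is
$$\bar X=\Phi(X)+\theta^{-k}A^k\,W_k^x(\theta^kX,\theta^k\kappa^kY),\qquad \bar Y=(\theta\kappa)^{-k}B^k\,W_k^y(\theta^kX,\theta^k\kappa^kY).$$
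We have $W_k(0)=0$, and $W_k^x(\cdot,0)$ has zero $n$-jet at $0$. Taylor's formula therefore gives, in $C^n$ on bounded sets,
$$\bar X-\Phi(X)=O\big(|\mu_1|^k(\theta^{nk}+\kappa^k)\big),\qquad \bar Y=O\big((\lambda/\kappa)^k\big).$$
Both errors tend to zero. Fix a large $k$ and approximate the resulting $C^{n+1}$ coordinate embedding by a smooth one. This proves density.

Finally, the set $\mathcal U$ of §7, with $u=c$ and the saddle $P'$, satisfies the hypotheses of part 2. ∎

## References

[A1] M. Asaoka, *Hyperbolic sets exhibiting $C^1$-persistent homoclinic tangency for higher dimensions*, Proc. Amer. Math. Soc. 136 (2008), 677–686.

[A2] M. Asaoka, *Stable intersection of Cantor sets in higher dimension and robust homoclinic tangency of the largest codimension*, Trans. Amer. Math. Soc. 375 (2022), 873–908.

[BDP] C. Bonatti, L. J. Díaz, E. R. Pujals, *A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources*, Ann. of Math. 158 (2003), 355–418.

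[BR] P. G. Barrientos, A. Raibekas, *Robust tangencies of large codimension*, Nonlinearity 30 (2017), 4369; arXiv:1707.05638.

[G] N. Gourmelon, *Steps towards a classification of $C^r$-generic dynamics close to homoclinic points*, arXiv:1410.1758.

[GTS] S. Gonchenko, D. Turaev, L. Shilnikov, *Homoclinic tangencies of arbitrarily high orders in conservative and dissipative two-dimensional maps*, Nonlinearity 20 (2007), 241–275.

[HPS] M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.

[K] P. Kergin, *A natural interpolation of $C^K$ functions*, J. Approx. Theory 29 (1980), 278–293.

[M] D. Mints, *High order homoclinic tangencies of corank 2*, arXiv:2404.08989.

[MM] C. A. Micchelli, P. Milman, *A formula for Kergin interpolation in $\mathbb R^k$*, J. Approx. Theory 29 (1980), 294–296.

[MT] D. Mints, D. Turaev, *High order tangencies, paratangencies, and universal dynamics*, arXiv:2611.29561.

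[P] R. V. Plykin, *Sources and sinks of A-diffeomorphisms of surfaces*, Math. USSR-Sb. 23 (1974), 233–253.

[S] S. Sternberg, *On the structure of local homeomorphisms of Euclidean $n$-space, II*, Amer. J. Math. 80 (1958), 623–631.
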